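\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\et}{\mathcal{E}(\T)}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The optimal growth of inverse producing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47B37, 47B40, 46J05}
\keywords{invertible extensions, polynomial growth, subscalar operators, weighted shifts on trees}

\begin{abstract}
Let $T$ be an operator with $C^{-1}n^{-b}\|x\|\le\|T^nx\|\le Cn^a\|x\|$, where $a\ge0$ and $b>0$. We show that $T$ has an invertible extension $S$ with $\|S^n\|=O(n^a)$ and $\|S^{-n}\|=O(n^\gamma)$, where $\gamma=(\sqrt b+\sqrt{a+b})^2$. If $T$ acts on a Hilbert space, then so does $S$. The exponent $\gamma$ is optimal in both settings, and we also find the sharp second order term. This solves a problem of Badea and M\"uller on $\et$-subscalar operators: under the growth condition $(P(s))$, the best exponent for an invertible extension is $(3+2\sqrt2)s$.
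\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble.}
An operator which is bounded below becomes invertible on a suitable larger space. This goes back to the construction of R.F.~Arens \cite{Ar} for commutative Banach algebras. For an isometry nothing is lost in the process, since by a theorem of R.G.~Douglas \cite{Do} the extension can be a surjective isometry. In general, however, the negative powers of an extension may have to grow much faster than the lower bounds for the powers of the given operator suggest.

C.~Badea and V.~M\"uller \cite{BM1,BM2} studied this question for the condition
$$
(P(s))\qquad \frac{1}{Cn^s}\|x\|\le\|T^nx\|\le Cn^s\|x\|\qquad(x\in X,\ n\ge1).
$$
They proved \cite[Theorem 4.1]{BM2} that an operator satisfying $(P(s))$ has an invertible extension satisfying $(P(s'))$ for some $s'$, and so characterized the $\et$-subscalar operators. Later work deals with resolvent conditions \cite{BM3} and with unbounded operators and semigroups \cite{BG,HK}.

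\subsection{Motivation.}
Problem 4.3 of \cite{BM2} asks for the optimal value $s'=f(s)$ for Banach space operators, and for the optimal value $s'=g(s)$ when both the operator and its extension act on Hilbert spaces. The arguments of \cite{BM2} give the exponent $6s+\e$ in the first case and $6s+3+\e$ in the second, and show that $g(0)=0$. We know of no later improvement, and of no lower bound other than the trivial one $s'\ge s$. We shall prove that
$$
f(s)=g(s)=(3+2\sqrt2)\,s\qquad(s\ge0),
$$
and that this exponent is attained.

It is natural to separate the two sides of $(P(s))$ and to consider
$$
(P(a,b))\qquad \frac{1}{Cn^b}\|x\|\le\|T^nx\|\le Cn^a\|x\|\qquad(x\in X,\ n\ge1).
$$
For $a\ge0$ and $b>0$ put
\begin{equation}\label{eq:constants}
q=1+\sqrt{\frac b{a+b}},\qquad
\gamma=\bigl(\sqrt b+\sqrt{a+b}\bigr)^2,\qquad
\kappa=\frac{\gamma\log^2q}{4(q-1)}.
\end{equation}
Our main result, Theorem \ref{thm:main}, gives under $(P(a,b))$ an invertible extension with
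$$
\|S^n\|=O(n^a),\qquad \|S^{-n}\|=O\bigl(n^{\gamma-\kappa/(\log\log n)^2}\bigr),
$$
acting on a Hilbert space if $T$ does. Neither $\gamma$ nor $\kappa$ can be improved, even if $T$ acts on a Hilbert space and $S$ is allowed to act on any Banach space.

\subsection{Organization of the paper.}
For Banach spaces, the upper bound needs only a better choice of the sequence $(k_n)$ in condition $(*)$ of \cite{BM2}. This is not so for Hilbert spaces, or more generally for $SQ_p(X)$-spaces, because the corresponding condition $(*)_p$ of \cite{BM2} contains an extra factor $(k_{n+1}-k_n)^{(p-1)/p}$. In Section \ref{sec:ext} we construct extensions by means of a different norm, for which this factor does not appear.

Section \ref{sec:tree} contains the examples. They are weighted shifts on a tree, and any invertible extension of such a shift forces a version of $(*)$ along some branch. In Section \ref{sec:main} both bounds are reduced to the same second order difference inequality, and the main theorem follows. The last section gives the solution of the problem above, the boundary case $b=0$, and sharp versions for Banach algebras and semigroups.

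\subsection{Notation and terminology.}
The letters $C$ and $c$ stand for positive constants which may change from line to line.

{\bf Operators.} Spaces are complex and operators are bounded. For $T\in B(X)$ we write $m(T)=\inf\{\|Tx\|:\|x\|=1\}$, $\{T\}'$ for the commutant and $\sigma_{ap}(T)$ for the approximate point spectrum. An operator $S\in B(Y)$ \emph{extends $T$ up to similarity} if $S\pi=\pi T$ for some isomorphic embedding $\pi:X\to Y$. If $\pi$ is isometric, $S$ is an \emph{extension} of $T$.

{\bf Spaces of class $SQ_p(X)$.} These are the quotients of subspaces of ultraproducts of spaces $L_p(\mu,X)$. Those constructed here are simply quotients of closed subspaces of $\ell_p(X)$. They are Hilbert spaces if $p=2$ and $X$ is a Hilbert space.

{\bf Weights.} A \emph{weight} is a nondecreasing function $\omega:\Z\to[1,\infty)$ such that $\omega(2n)\le C\omega(n)$ for $n\ge0$. For a weight there is $\nu\ge0$ such that
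\begin{equation}\label{eq:weight}
\omega(u+n)\le C\omega(u)\omega(n),\qquad \omega(rn)\le Cr^\nu\omega(n)
\end{equation}
for all integers $u$, $n\ge0$ and $r\ge1$.

\section{Extensions to $SQ_p(X)$-spaces without loss of growth}\label{sec:ext}

The hypothesis of the following theorem does not depend on $p$.

\begin{thm}\label{thm:ext}
Let $1\le p<\infty$ and $0\le a<\beta$. Let $T\in B(X)$ satisfy $m(T)>0$ and $\|T^n\|=O(n^a)$, and let $\omega$ be a weight with $n^\beta=O(\omega(n))$. Suppose that there are integers $0=k_0<k_1<\cdots$ such that $\sum_{n\ge1}\e_n<\infty$, where
\begin{equation}\label{eq:eps}
\e_n=\frac{D_nk_n^a}{\omega(k_{n-1})},\qquad
D_n=\prod_{i=1}^n m(T^{k_i-k_{i-1}})^{-1}.
\end{equation}
Then there are an $SQ_p(X)$-space $Y$, an isomorphic embedding $\pi:X\to Y$ and a contractive unital homomorphism $\Phi:\{T\}'\to B(Y)$ such that $\Phi(R)\pi=\pi R$ for all $R\in\{T\}'$, the operator $S=\Phi(T)$ is invertible, and
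$$
\|S^{-n}\|=O(\omega(n)).
$$
The subspaces $S^{-j}\pi(X)$, $j\ge0$, span a dense subspace of $Y$.
\end{thm}

As in the Arens construction, $Y$ will be a quotient of a space of sequences, on which the shift becomes the inverse of $T$. Operator versions of that construction which lift the commutant can be found in \cite{BG} and, following Madani, in \cite{HK}. What is new here is the norm. It measures blocks of a sequence rather than its individual terms.

Let $\cF$ be the space of finitely supported sequences $F=(x_j)_{j\in\Z}$ in $X$ with $x_j=0$ for $j<0$. Let $UF=(x_{j-1})_j$, and let $\iota x$ be the sequence equal to $x$ at $j=0$ and to zero elsewhere. For integers $u,v$ put
$$
F[u,v]=\sum_{u<j\le v}T^{v-j}x_j,
$$
so that $F[u,v]=0$ if $v\le u$ or $v<0$. We have $(U^nF)[u,v]=F[u-n,v-n]$ and
\begin{equation}\label{eq:split}
F[u,r]=T^{r-v}F[u,v]+F[v,r]\qquad(u\le v\le r).
\end{equation}
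Fix $\theta$ with $a<\theta<\beta$ and define
$$
N_0(F)^p=\sum_{\substack{u,v\in\Z\\ u<v}}\frac{\omega(u)^p}{(v-u)^{2+\theta p}}\,\|F[u,v]\|^p .
$$
In the next two lemmas the constants depend only on $T,\omega,a,\beta,\theta$ and $p$.

\begin{lem}\label{lem:local}
Let $x\in X$, $F\in\cF$, $n\ge0$ and $u<v\le r$. Then
\begin{enumerate}
\item[(a)] $N_0(\iota x)\le C\|x\|$ and $N_0(U^nF)\le C\omega(n)N_0(F)$; in particular $N_0$ is finite on $\cF$;
\item[(b)] $\|T^{r-v}F[u,v]\|\le C(r-u)^a(v-u)^\theta\,\omega(u)^{-1}N_0(F)$;
\item[(c)] $\|T^{r-v}F[u,v]\|\le C(r+1)^aN_0(F)$ if $r\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The vector $(\iota x)[u,v]$ equals $T^vx$ if $u<0\le v$ and is zero otherwise. There are $l$ such pairs with $v-u=l$. Hence
$$
N_0(\iota x)^p\le C\sum_{l\ge1}l^{-1-(\theta-a)p}\|x\|^p\le C\|x\|^p .
$$
The second estimate follows from \eqref{eq:weight}. Finiteness follows because $F=\sum_jU^j\iota x_j$.

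(b) We compare averages over nested intervals, as in the usual proof of the Morrey--Campanato embedding. Put $\phi(s)=T^{r-s}F[u,s]$ for $u\le s\le v$. By \eqref{eq:split},
$$
\|\phi(t)-\phi(s)\|=\|T^{r-t}F[s,t]\|\le C(r-u)^a\|F[s,t]\|\qquad(u\le s<t\le v).
$$
For an interval of integers $I\subset[u,v]$ let $\phi_I$ be the mean of $\phi$ over $I$. If $J\subset I$ and $|J|\ge|I|/2$, then H\"older's inequality gives
\begin{align*}
\|\phi_I-\phi_J\|
&\le\frac4{|I|^2}\sum_{s,t\in I,\ s<t}\|\phi(t)-\phi(s)\|\\
&\le C(r-u)^a\Bigl(\frac1{|I|^2}\sum_{s,t\in I,\ s<t}\|F[s,t]\|^p\Bigr)^{1/p}\\
&\le C(r-u)^a|I|^\theta\omega(u)^{-1}N_0(F).
\end{align*}
Start from $I=[u,v]$ and keep the first $\lceil|I|/2\rceil$ points, repeatedly, until only $u$ is left. Do the same with the last points until only $v$ is left. At each step the cardinality is multiplied by at most $2/3$. Since $\theta>0$, summing the two geometric series gives the required bound for $\phi(v)-\phi(u)=T^{r-v}F[u,v]$.

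(c) Cut $(u,v]\cap[0,\infty)$ along the intervals $(2^i-2,2^{i+1}-2]$, $i\ge0$. A nonempty piece $(u_i,v_i]$ satisfies $v_i-u_i\le2^i$, $r-u_i\le r+1$ and $\omega(u_i)\ge c2^{i\beta}$. By (b),
$$
\|T^{r-v}F[u,v]\|\le\sum_i\|T^{r-v_i}F[u_i,v_i]\|\le C(r+1)^a\sum_{i\ge0}2^{i(\theta-\beta)}N_0(F),
$$
and the series converges.
\end{proof}

The blocks $(k_{n-1},k_n]$ require a better estimate than (b). We obtain it by adding one seminorm for each of them. For integers $0\le h<k$ define
\begin{gather*}
Q_l(F)=\omega(h)k^{-a}\|F[h,k-l]\|\qquad(l\ge0),\\
N_{h,k}(F)^p=\sum_{l\ge0}(1+l)^{-1-(\theta-a)p}\,Q_l(F)^p .
\end{gather*}
Note that $Q_0(F)\le N_{h,k}(F)$ and $N_{h,k}(\iota x)=0$.

\begin{lem}\label{lem:block}
There is a constant $C$, independent of $h$ and $k$, such that
$$
N_{h,k}(U^nF)\le C\omega(n)\bigl(N_{h,k}(F)+N_0(F)\bigr)\qquad(F\in\cF,\ n\ge1).
$$
\end{lem}

\begin{proof}
We show first that
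\begin{equation}\label{eq:step1}
Q_l(U^nF)\le Q_{l+n}(F)+C\omega(n)N_0(F)\qquad(l\ge0).
\end{equation}
Put $r=k-l-n$, so that $(U^nF)[h,k-l]=F[h-n,r]$. We may assume that $r\ge0$ and $r>h-n$, since otherwise this vector is zero. With $v=\min(h,r)$ we have
$$
F[h-n,r]=F[h,r]+T^{r-v}F[h-n,v].
$$
If $n\le h/2$, then $\omega(h)\le C\omega(h-n)$, and by Lemma \ref{lem:local}(b) the last term has norm at most $Ck^an^\theta\omega(h)^{-1}N_0(F)$. Here $n^\theta\le C\omega(n)$. If $n>h/2$, then $\omega(h)\le C\omega(n)$, and by Lemma \ref{lem:local}(c) the last term has norm at most $Ck^aN_0(F)$. In both cases \eqref{eq:step1} follows.

Next we show that
\begin{equation}\label{eq:step2}
Q_{l+n}(F)\le Cn^\theta\bigl(N_{h,k}(F)+N_0(F)\bigr)\qquad(0\le l<n).
\end{equation}
Choose $i$ with $2n\le i<3n$ for which $Q_i(F)$ is smallest. Then
$$
n(3n)^{-1-(\theta-a)p}Q_i(F)^p\le N_{h,k}(F)^p,
$$
so $Q_i(F)\le Cn^{\theta-a}N_{h,k}(F)$. Put $r=k-l-n$ and $v=k-i$; thus $0<r-v<2n$. We may assume that $r>h$. Then
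$$
F[h,r]=T^{r-v}F[h,v]+F[\max(h,v),r].
$$
The last block has length at most $\min(k,2n)$. By Lemma \ref{lem:local}(b) its norm is at most $Ck^an^\theta\omega(h)^{-1}N_0(F)$. Hence $Q_{l+n}(F)\le Cn^aQ_i(F)+Cn^\theta N_0(F)$, which gives \eqref{eq:step2}.

Finally, $1+l+n\le2(1+l)$ for $l\ge n$, and so
$$
\sum_{l\ge n}(1+l)^{-1-(\theta-a)p}Q_{l+n}(F)^p\le CN_{h,k}(F)^p .
$$
Since $\sum_l(1+l)^{-1-(\theta-a)p}<\infty$, this estimate together with \eqref{eq:step1} and \eqref{eq:step2} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
{\bf The norm.} Put
$$
N(F)^p=N_0(F)^p+\sum_{n\ge1}\e_nN_{k_{n-1},k_n}(F)^p .
$$
The two lemmas and $\sum\e_n<\infty$ give
\begin{equation}\label{eq:N}
N(\iota x)\le C\|x\|,\qquad N(U^nF)\le C\omega(n)N(F).
\end{equation}
Thus $N$ is finite on $\cF$. It is a norm, because $\|x_j\|=\|F[j-1,j]\|\le N_0(F)$. By \eqref{eq:eps} and H\"older's inequality,
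\begin{equation}\label{eq:dominate}
\|x_0\|+\sum_{n\ge1}D_n\|F[k_{n-1},k_n]\|
\le N_0(F)+\sum_{n\ge1}\e_nN_{k_{n-1},k_n}(F)\le CN(F).
\end{equation}

{\bf The space $Y$ and the operator $S$.} Let $E$ be the completion of $(\cF,N)$. As $N(F)^p$ is a countable sum of positive multiples of terms $\|F[u,v]\|^p$, the space $E$ is isometric to a closed subspace of $\ell_p(X)$. For $R\in\{T\}'$ let $\widehat RF=(Rx_j)_j$. Then $(\widehat RF)[u,v]=R(F[u,v])$, so $\widehat R$ acts on $E$ with norm at most $\|R\|$, and it commutes with $U$.

Let $Z$ be the closure of $(I-U\widehat T)\cF$ in $E$. It is invariant under $U$ and all $\widehat R$. Put $Y=E/Z$ and $\pi x=\iota x+Z$, and let $\Phi(R)$ be the operator induced by $\widehat R$. Then $\Phi$ is a contractive unital homomorphism and $\Phi(R)\pi=\pi R$. The operator induced by $U$ is the inverse of $S=\Phi(T)$. By \eqref{eq:N}, $\pi$ is bounded and $\|S^{-n}\|\le C\omega(n)$. The last assertion of the theorem holds because $\cF$ is dense in $E$.

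{\bf The lower bound for $\pi$.} Here we use the telescoping argument of \cite[Theorem 2.3]{BM2}. Let $G=(z_j)\in\cF$ and $F=(x_j)=\iota x-(I-U\widehat T)G$. Then $x_0=x-z_0$ and $F[u,v]=T^{v-u}z_u-z_v$ for $0\le u<v$. With $D_0=1$ we get
$$
D_{n-1}\|z_{k_{n-1}}\|\le D_n\|T^{k_n-k_{n-1}}z_{k_{n-1}}\|\le D_n\|F[k_{n-1},k_n]\|+D_n\|z_{k_n}\|.
$$
Since $G$ has finite support, it follows that $\|z_0\|\le\sum_nD_n\|F[k_{n-1},k_n]\|$. By \eqref{eq:dominate}, $\|x\|\le\|x_0\|+\|z_0\|\le CN(F)$. The infimum over $G$ gives $\|x\|\le C\|\pi x\|$.
\end{proof}

\begin{rmk}\label{rmk:renorm}
An isomorphic embedding $\pi:X\to Y$ becomes isometric after a renorming of $Y$. If $\|x\|\le M\|\pi x\|$ for all $x$, take the equivalent norm
$$
|y|=\inf\{\|x\|+M\|y-\pi x\|:x\in X\}.
$$
Then $|\pi x|=\|x\|$, and in Theorem \ref{thm:ext} the homomorphism $\Phi$ remains contractive. If $X$ and $Y$ are Hilbert spaces, take instead, as in \cite{BM2}, the equivalent Hilbert norm $(\|\pi^{-1}Py\|^2+\|y-Py\|^2)^{1/2}$, where $P$ is the orthogonal projection onto $\pi(X)$.
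\end{rmk}

\section{Weighted shifts on a tree}\label{sec:tree}

Our examples are weighted shifts on a directed tree in the sense of \cite{JJS}. Fix $a,b\ge0$ with $a+b>0$, positive integers $(L_j)_{j\ge0}$ with $L_{j+1}\ge2L_j$, and a number $\lambda\ge8$.

{\bf The tree.} A \emph{node} is a finite nondecreasing sequence of nonnegative integers, and its \emph{type} is its last entry. The root is the empty sequence $\emptyset$, which has type $0$. If $\alpha$ is a node of type $i$ and $j\ge i$, let $\alpha j$ be the node obtained by appending $j$. Join $\alpha$ to $\alpha j$ by a path of $L_{j+1}$ edges. The vertices of this path after $\alpha$ are denoted by
$$
(\alpha,j,h),\qquad 1\le h\le L_{j+1},
$$
and the last of them is identified with $\alpha j$. This defines a countable rooted tree $V$. We write $|v|$ for the distance from $v$ to the root. Define $W:V\to[1,\infty)$ by $W(\emptyset)=1$ and, for $\alpha$ of type $i$,
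$$
W(\alpha,j,h)=
\begin{cases}
\lambda W(\alpha)&\text{if } j=i,\\
\lambda W(\alpha)\,L_j^b\,\max(1,L_j+1-h)^a&\text{if } j>i.
\end{cases}
$$

{\bf The operator.} Let $H$ be the Hilbert space of functions $x:V\to\C$ with $\|x\|^2=\sum_v|x(v)|^2W(v)^{-2}<\infty$. Put $(Tx)(\emptyset)=0$, and $(Tx)(u)=x(v)$ if $u$ is a child of $v$.

\begin{lem}\label{lem:tree}
If $\lambda$ is large enough, then $T$ is bounded and satisfies $(P(a,b))$, and $T$ is a contraction if $a=0$.
\end{lem}

\begin{proof}
We have $\|T^nx\|^2=\sum_vM_n(v)|x(v)|^2W(v)^{-2}$, where
$$
M_n(v)=\sum_uW(v)^2/W(u)^2
$$
and $u$ runs over the descendants of $v$ at distance $n$. So we must show that $cn^{-2b}\le M_n(v)\le Cn^{2a}$ for all $v\in V$ and $n\ge1$.

Let first $\alpha$ be a node of type $i$. We claim that
\begin{equation}\label{eq:node}
\lambda^{-2}n^{-2b}\le M_n(\alpha)\le C\max(1,n/L_i)^{2a}.
\end{equation}
For the lower bound one descendant is enough. Take $(\alpha,i,n)$ if $n\le L_{i+1}$, and otherwise take $(\alpha,j,n)$ with $L_j<n\le L_{j+1}$.

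For the upper bound, observe that for every node $\tau$ and every $h\ge1$,
\begin{equation}\label{eq:fan}
\sum_j W(\tau)^2/W(\tau,j,h)^2\le C_0\lambda^{-2},
\end{equation}
where $C_0$ does not depend on $\tau,h,\lambda$, and the sum is over those $j$ for which the vertex exists. Indeed, at most two indices satisfy both $L_{j+1}\ge h$ and $L_j<2h$. Each of these, and also the index equal to the type of $\tau$, contributes at most $\lambda^{-2}$. Any other index contributes at most $\lambda^{-2}L_j^{-2b}(L_j/2)^{-2a}$, which is summable since $a+b>0$.

A descendant of $\alpha$ at distance $n$ has the form $(\tau,j,n-d)$, where $\tau$ is a node at distance $d$ below $\alpha$ and $0\le d<n$. Such a node $\tau$ is obtained from $\alpha$ by appending $r_i\ge0$ copies of $i$, and then $r_l\ge0$ copies of each $l>i$ with $L_l<n$. We have
$$
\frac{W(\alpha)^2}{W(\tau)^2}=\lambda^{-2r_i}\prod_{l>i,\ r_l>0}\lambda^{-2r_l}L_l^{-2b}.
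$$
Put $\eta=(\lambda^2-1)^{-1}$. Summing over $\tau$ and using \eqref{eq:fan}, we obtain
$$
M_n(\alpha)\le C_0\lambda^{-2}(1+\eta)\prod_{l>i,\ L_l<n}\bigl(1+\eta L_l^{-2b}\bigr).
$$
If $b>0$, the product is bounded. If $b=0$, take $\lambda$ so large that $1+\eta\le4^a$, and note that there are at most $\log_2\max(1,n/L_i)$ factors. This proves \eqref{eq:node}.

Now suppose that $v$ is not a node. Let $\alpha$ be the first node below $v$, of type $i$ and at distance $d$ from $v$. If $n\le d$, then $1\le M_n(v)\le(1+n)^{2a}$. If $n>d$, then
$$
M_n(v)=\frac{W(v)^2}{W(\alpha)^2}M_{n-d}(\alpha),\qquad 1\le\frac{W(v)}{W(\alpha)}\le\min(n,L_i)^a .
$$
Since $\min(n,L_i)\max(1,n/L_i)=n$, the required bounds follow from \eqref{eq:node}.

If $a=0$, then $M_1=1$ off the nodes, and $M_1\le C_0\lambda^{-2}$ on the nodes by \eqref{eq:fan}. So $T$ is a contraction for large $\lambda$.
\end{proof}

From now on $\lambda\ge8$ is fixed as in Lemma \ref{lem:tree}.

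\begin{lem}\label{lem:branch}
Let $\omega$ be a weight. Suppose that an invertible Banach space operator $S$ extends $T$ up to similarity, and that $\|S^{-n}\|=O(\omega(n))$. Then there are integers $0=j_0<j_1<\cdots$ such that, with $\delta_l=j_l-j_{l-1}$,
\begin{equation}\label{eq:branch}
L_{j_{n+1}}^a\prod_{l=1}^{n+1}\frac{\lambda L_{j_l}^b}{(\delta_l+1)(\delta_l+2)}\le C\omega(L_{j_n+1})\qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
Let $\pi$ be the embedding, let $e_v\in H$ be the indicator function of $\{v\}$, and put $\xi_v=S^{-|v|}\pi e_v$. Then $\xi_\emptyset\ne0$. Since $\|e_v\|=1/W(v)$, we have
\begin{equation}\label{eq:xi}
W(v)\|\xi_v\|\le C\omega(|v|)\qquad(v\in V).
\end{equation}
The vector $Te_v$ is the norm convergent sum of the vectors $e_u$ over the children $u$ of $v$. Hence $\xi_v=S^{-|v|-1}\pi Te_v$ is the sum of the corresponding $\xi_u$. Thus $\xi_{(\alpha,j,h)}=\xi_{\alpha j}$ for all $h$, and $\xi_\alpha=\sum_{j\ge i}\xi_{\alpha j}$ for a node $\alpha$ of type $i$. As $\sum_{\delta\ge0}\frac1{(\delta+1)(\delta+2)}=1$, there is $j=i+\delta$ such that
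$$
\|\xi_{\alpha j}\|\ge\frac{\|\xi_\alpha\|}{(\delta+1)(\delta+2)} .
$$
Starting from the root and making such a choice at each node, we obtain an infinite branch.

A step with $\delta=0$ multiplies $W(\alpha)\|\xi_\alpha\|$ by at least $\lambda/2\ge4$. If all but finitely many steps were of this kind, this quantity would grow exponentially in $|\alpha|$, contrary to \eqref{eq:xi} and \eqref{eq:weight}. So the types met along the branch form an infinite sequence $0=j_0<j_1<\cdots$.

Fix $n$. Let $\alpha$ be the last node of type $j_n$ on the branch, let $r$ be the number of steps with $\delta=0$ between the root and $\alpha$, and put $v=(\alpha,j_{n+1},1)$. Then $W(v)\|\xi_v\|$ is at least $4^r\|\xi_\emptyset\|$ times the left side of \eqref{eq:branch}. On the other hand,
$$
|v|\le1+rL_{j_n+1}+\sum_{l=1}^nL_{j_l+1}\le(r+3)L_{j_n+1}.
$$
By \eqref{eq:weight},
$$
\omega(|v|)\le C(r+3)^\nu\omega(L_{j_n+1})\le C4^r\omega(L_{j_n+1}),
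$$
and \eqref{eq:branch} follows from \eqref{eq:xi}.
\end{proof}

\section{The optimal rate of growth}\label{sec:main}

Let $a\ge0$ and $b>0$, and let $q,\gamma,\kappa$ be given by \eqref{eq:constants}. For $\rho>0$ put $\psi_\rho(t)=\gamma t-\rho t/\log^2t$. Since $\psi_\rho'(t)\to\gamma$ as $t\to\infty$, there is a weight $\omega_\rho$ such that
$$
\omega_\rho(n)=\exp\psi_\rho(\log n)=n^{\gamma-\rho/(\log\log n)^2}
$$
for all large $n$. We have $n^\beta=O(\omega_\rho(n))$ for every $\beta<\gamma$, and $\gamma>a$.

\begin{thm}\label{thm:main}
Let $a\ge0$ and $b>0$.

{\rm(1)}\quad Let $T\in B(X)$ satisfy $(P(a,b))$ and let $1\le p<\infty$. Then there is an invertible operator $S$ on an $SQ_p(X)$-space which extends $T$ up to similarity and satisfies $\sigma(S)=\sigma_{ap}(T)$,
$$
\|S^n\|\le\|T^n\|\quad(n\ge1),\qquad
\|S^{-n}\|=O\bigl(n^{\gamma-\kappa/(\log\log n)^2}\bigr).
$$
There is also an extension of $T$ on a Banach space with these three properties. If $X$ is a Hilbert space, there is an extension on a Hilbert space with the same properties, except that $\|S^n\|\le C\|T^n\|$.

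{\rm(2)}\quad There is an operator $T$ on a separable Hilbert space, satisfying $(P(a,b))$, such that
$$
\limsup_{n\to\infty}\frac{\|S^{-n}\|}{n^{\gamma-\rho/(\log\log n)^2}}=\infty
$$
for every $\rho>\kappa$ and every invertible Banach space operator $S$ which extends $T$ up to similarity. If $a=0$, then $T$ can be chosen to be a contraction.
\end{thm}

\begin{proof}
Both parts depend on one identity. For a sequence $(t_n)_{n\ge1}$ write
$$
s_n=t_1+\cdots+t_n=q^ny_n .
$$
Since $\gamma=(a+b)q^2$ and $a+\gamma=2(a+b)q$, we have
\begin{equation}\label{eq:identity}
\begin{split}
at_{n+1}+bs_{n+1}-\gamma t_n&=(a+b)s_{n+1}-(a+\gamma)s_n+\gamma s_{n-1}\\
&=\gamma q^{n-1}(y_{n+1}-2y_n+y_{n-1}).
\end{split}
\end{equation}

(1)\quad {\bf The sequence $(k_n)$.} Take $y_0=0$ and $y_n=\sqrt{n\log n}$ for $n\ge1$, and let $t_n=q^ny_n-q^{n-1}y_{n-1}$. Then
$$
t_n=(q-1)q^{n-1}y_n\bigl(1+O(1/n)\bigr),\qquad \log t_n=n\log q+O(\log n).
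$$
By the definition of $\kappa$,
\begin{equation}\label{eq:up1}
\frac{\kappa t_n}{\log^2t_n}=\frac{\gamma q^{n-1}y_n}{4n^2}\Bigl(1+O\Bigl(\frac{\log n}n\Bigr)\Bigr).
\end{equation}
The function $y(t)=\sqrt{t\log t}$ satisfies $y''(t)=-\frac{y(t)}{4t^2}(1+\log^{-2}t)$ and $y'''(t)=O(y(t)/t^3)$. Hence
\begin{equation}\label{eq:up2}
y_{n+1}-2y_n+y_{n-1}=-\frac{y_n}{4n^2}\Bigl(1+\frac1{\log^2n}+O\Bigl(\frac1n\Bigr)\Bigr).
\end{equation}

From some index $n_0\ge1$ on, the integers $\lceil e^{t_n}\rceil$ increase strictly and are at least $n$. Put $k_n=n$ for $n<n_0$ and $k_n=\lceil e^{t_n}\rceil$ for $n\ge n_0$. Define $D_n$ and $\e_n$ by \eqref{eq:eps} with $\omega=\omega_\kappa$. Since $m(T^{k_i-k_{i-1}})^{-1}\le Ck_i^b$, we have $\log D_n\le bs_n+O(n)$. By \eqref{eq:identity}, \eqref{eq:up1} and \eqref{eq:up2},
\begin{align*}
\log\e_{n+1}&\le at_{n+1}+bs_{n+1}-\gamma t_n+\frac{\kappa t_n}{\log^2t_n}+O(n)\\
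&=-(1+o(1))\frac{\gamma q^{n-1}y_n}{4n^2\log^2n}+O(n).
\end{align*}
As $q>1$, it follows that $\sum\e_n<\infty$. Theorem \ref{thm:ext} now gives $S$ with the two norm estimates, and Remark \ref{rmk:renorm} gives the versions with an isometric embedding.

{\bf The spectrum.} The norm estimates imply $\sigma(S)\subset\T$, and $\sigma(S)\subset\sigma(T)$ because $\Phi$ is a unital homomorphism on $\{T\}'$. As $\sigma(T)$ lies in the closed unit disc,
$$
\sigma(S)\subset\sigma(T)\cap\T\subset\partial\sigma(T)\subset\sigma_{ap}(T)\subset\sigma(S).
$$

\medskip
(2)\quad Let $T$ be the operator of Section \ref{sec:tree} with $L_j=2^j$. Suppose that $S$ extends $T$ up to similarity and that $\|S^{-n}\|=O(\omega_\rho(n))$ for some $\rho>\kappa$. Take $(j_n)$ from Lemma \ref{lem:branch}, put $t_n=j_n\log2$, and define $s_n$ and $y_n$ as at the beginning of the proof. Taking logarithms in \eqref{eq:branch}, and using $\omega_\rho(2^{j_n+1})\le C\omega_\rho(2^{j_n})$, we get for large $n$
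\begin{equation}\label{eq:low}
at_{n+1}+bs_{n+1}-\gamma t_n\le-\frac{\rho t_n}{\log^2t_n}+E_n,
\end{equation}
where $E_n=C+2\sum_{l=1}^{n+1}\log(j_l+2)$.

\medskip
\noindent{\bf Claim a.} $E_n=O(\log^2t_n)$.

\smallskip
\noindent{\bf Proof.} Since $j_l\to\infty$, we have $E_n=o(s_{n+1})$. As $b>0$, \eqref{eq:low} gives $s_{n+1}\le Ct_n$ for large $n$. In particular $s_{n-1}=s_n-t_n\le(1-c)s_n$, so $s_n$ grows at least geometrically. Therefore $n=O(\log t_n)$. Also $t_{n+1}\le Ct_n$, so each term of the sum defining $E_n$ is $O(\log t_n)$.

\medskip
Put $d_n=y_n-y_{n-1}$ and $z_n=d_n/y_n$.

\medskip
\noindent{\bf Claim b.} There is $\mu>1/4$ such that, for large $n$,
$$
0<z_n\le C/n\qquad\text{and}\qquad d_n-d_{n+1}\ge\mu y_n/n^2 .
$$

\noindent{\bf Proof.} Fix $\rho'$ with $\kappa<\rho'<\rho$. By \eqref{eq:identity}, \eqref{eq:low} and Claim a, there is $n_1$ such that
\begin{equation}\label{eq:concave}
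\gamma q^{n-1}(d_n-d_{n+1})\ge\frac{\rho't_n}{\log^2t_n}\qquad(n\ge n_1).
\end{equation}
So $d_n$ decreases strictly for $n\ge n_1$. It remains positive, since otherwise $y_n\to-\infty$. Thus $c\le y_n\le Cn$ and $y_n\ge(n-n_1)d_n$, which gives the bounds for $z_n$. Consequently
$$
t_n=q^{n-1}y_n(q-1+z_n)\sim(q-1)q^{n-1}y_n,\qquad\log t_n\sim n\log q .
$$
Inserting this into \eqref{eq:concave}, we obtain the claim for any $\mu$ with $1/4<\mu<\rho'/(4\kappa)$.

\medskip
We conclude by the Riccati argument for the discrete form of Kneser's oscillation theorem (cf.\ \cite{HL}). For large $n$,
$$
\frac{d_{n+1}}{y_n}=\frac{z_{n+1}}{1-z_{n+1}}\ge z_{n+1}+z_{n+1}^2 .
$$
So Claim b gives $z_n-z_{n+1}\ge z_{n+1}^2+\mu/n^2$. Summing, and using $z_n\to0$, we get
$$
z_n\ge\sum_{l>n}z_l^2+\frac\mu n .
$$
The finite number $\zeta=\liminf nz_n$ therefore satisfies $\zeta\ge\zeta^2+\mu$. This is impossible, because $\mu>1/4$.
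\end{proof}

\begin{rmk}
Linear recurrences like the one in \eqref{eq:identity} are familiar in the theory of online algorithms. For $a=1$, the number $\gamma=1+2b+2\sqrt{b(1+b)}$ is the optimal deterministic ratio in the buyback problem with cancellation cost $b$; see \cite{BHK}.
\end{rmk}

\section{Applications}

\subsection{$\et$-subscalar operators}
An operator is $\et$-scalar, that is, it has a continuous $C^\infty(\T)$-functional calculus, exactly when it is invertible and satisfies $(P(s'))$ for some $s'$ \cite{CF}. The following result is the sharp form of \cite[Theorem 4.1]{BM2}. It answers both questions of \cite[Problem 4.3]{BM2}.

\begin{thm}\label{thm:problem}
Let $s\ge0$ and $s'=(3+2\sqrt2)s$. Every Banach space operator satisfying $(P(s))$ has an invertible extension satisfying $(P(s'))$. For a Hilbert space operator the extension can be chosen on a Hilbert space. Both statements fail for every smaller $s'$. Thus
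$$
f(s)=g(s)=(3+2\sqrt2)s .
$$
\end{thm}

\begin{proof}
For invertible $S$ we have $m(S^n)^{-1}=\|S^{-n}\|$. If $s>0$, apply Theorem \ref{thm:main} with $a=b=s$, for which $\gamma=(1+\sqrt2)^2s=s'$.

Let $s=0$. Then $T$ is an isometry for the equivalent norm $(\operatorname{LIM}_n\|T^nx\|^2)^{1/2}$, where $\operatorname{LIM}$ is a Banach limit. This is Sz.-Nagy's renorming, and it gives a Hilbert norm if $X$ is a Hilbert space. Extend this isometry to a surjective isometry \cite{Do}, or to a unitary operator, and use Remark \ref{rmk:renorm}. No operator on a nonzero space satisfies $(P(s'))$ with $s'<0$.
\end{proof}

\subsection{Powers which are uniformly bounded below}
For $b=0$ the formula for $\gamma$ gives the value $a$. This is still the critical exponent, but for $a>0$ it is not attained. Together with the preceding results, the next theorem determines the admissible exponents for all $a,b\ge0$.

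\begin{thm}
Let $a>0$ and $\e>0$. Every operator satisfying $(P(a,0))$ has an invertible extension with $\|S^n\|=O(n^a)$ and $\|S^{-n}\|=O(n^{a+\e})$, on a Hilbert space if the operator acts on a Hilbert space. There is a Hilbert space operator satisfying $(P(a,0))$ which has no invertible Banach space extension with $\|S^{-n}\|=O(n^a)$.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}(1) with a small $b>0$.

For the second, take the operator of Section \ref{sec:tree} with $b=0$ and $L_j=2^{2^j}$. Suppose that it has an extension with $\|S^{-n}\|=O(n^a)$. Since $(\delta+1)(\delta+2)\le6^\delta$ for integers $\delta\ge1$, Lemma \ref{lem:branch} gives
$$
\bigl(L_{j_{n+1}}/L_{j_n+1}\bigr)^a\,8^{n+1}\,6^{-j_{n+1}}\le C .
$$
If $j_{n+1}\ge j_n+2$, the first factor is at least $L_{j_{n+1}}^{a/2}$, so this can happen only finitely often. Hence $j_n=n+O(1)$. The first factor is always at least $1$, so $(8/6)^n$ is bounded, a contradiction.
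\end{proof}

\subsection{Banach algebras}
For an element $u$ of a commutative unital Banach algebra $\cA$, let $d(u)=\inf\{\|ux\|:x\in\cA,\ \|x\|=1\}$.

\begin{cor}
Let $a\ge0$, $b>0$, $\|u^n\|=O(n^a)$ and $d(u^n)^{-1}=O(n^b)$. Then $u$ is invertible in a commutative isometric extension $\cB\supset\cA$, with $\|u^{-n}\|=O(\omega_\kappa(n))$. In general, $\omega_\kappa$ cannot be replaced by $\omega_\rho$ with $\rho>\kappa$.
\end{cor}

\begin{proof}
Let $T$ be multiplication by $u$, and take $k_n$, $D_n$ and $\e_n$ from the proof of Theorem \ref{thm:main}(1). By \cite[Theorem 2.3]{BM2}, an extension with $\|u^{-j}\|\le c_j$ exists whenever $(c_j)$ is submultiplicative and $c_j\ge D_{n+1}\|u^{k_{n+1}-j}\|$ for $k_n<j\le k_{n+1}$, $n\ge0$. The right side is at most $C\e_{n+1}\omega_\kappa(k_n)$. So, by \eqref{eq:weight}, $c_j=K\omega_\kappa(j)$ has both properties for large $K$.

For the last statement we use the algebra from the proof of \cite[Theorem 2.4]{BM2}. Let $T\in B(H)$ be as in Theorem \ref{thm:main}(2), and let $\cA_0$ be the closed unital algebra generated by $T$. Give $\cA=\cA_0\oplus_1H$ the product $(A,x)(A',x')=(AA',Ax'+A'x)$. The element $u=(T,0)$ satisfies $\|u^n\|=\|T^n\|$ and $d(u^n)\ge m(T^n)$. Multiplication by $u$ on any $\cB\supset\cA$ is an extension of $T$.
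\end{proof}

\subsection{Semigroups}
The homomorphism $\Phi$ allows us to pass to continuous time in the manner of \cite{BG,HK}.

\begin{cor}
Let $a\ge0$, $b>0$, and let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on $X$ with $\|T(t)\|\le C(1+t)^a$ and $m(T(t))^{-1}\le C(1+t)^b$. Then it extends to a $C_0$-group $(S(t))$, on a Hilbert space if $X$ is one, such that
$$
\|S(t)\|=O(t^a),\qquad\|S(-t)\|=O\bigl(t^{\gamma-\kappa/(\log\log t)^2}\bigr)\qquad(t\to\infty).
$$
In general, $\kappa$ cannot be replaced by a larger number.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:ext} to $T(1)$, with $p=2$ and with $(k_n)$ as in the proof of Theorem \ref{thm:main}(1). Renorm by Remark \ref{rmk:renorm}, and put $S(t)=\Phi(T(t))$. This semigroup is locally bounded. It is strongly continuous on the dense span of the subspaces $S(1)^{-j}\pi(X)$, and hence everywhere. The inverse of $S(t)$ is $S(\lceil t\rceil-t)S(1)^{-\lceil t\rceil}$, and the estimates follow.

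For the last statement let $T\in B(H)$ be as in Theorem \ref{thm:main}(2). Continue each $\varphi\in L_2([0,1),H)$ to $[0,\infty)$ by the rule $\varphi(r+1)=T\varphi(r)$, and put $(T(t)\varphi)(r)=\varphi(r+t)$. This $C_0$-semigroup satisfies the hypotheses, and $T(1)$ acts as $T$ on the functions which are constant on $[0,1)$. So for any group extension, $S(1)$ is an invertible extension of $T$.
\end{proof}

\begin{thebibliography}{BHK}

\bibitem[Ar]{Ar} Arens, R. Inverse-producing extensions of normed algebras, {\sl Trans. Amer. Math. Soc.} 88 (1958), 536--548.

\bibitem[BHK]{BHK} Babaioff, M.; Hartline, J.D.; Kleinberg, R.D. Selling ad campaigns: online algorithms with cancellations, in: {\sl Proceedings of the 10th ACM Conference on Electronic Commerce}, 2009, 61--70.

\bibitem[BM1]{BM1} Badea, C.; M\"uller, V. Invertible extensions and growth conditions, {\sl C. R. Math. Acad. Sci. Paris} 339 (2004), 21--26.

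\bibitem[BM2]{BM2} Badea, C.; M\"uller, V. Growth conditions and inverse producing extensions, {\sl J. Operator Theory} 54 (2005), 415--439; arXiv:math/0512321.

\bibitem[BM3]{BM3} Badea, C.; M\"uller, V. Subscalar operators and growth of resolvent, {\sl J. Operator Theory} 56 (2006), 249--258.

\bibitem[BG]{BG} Batty, C.J.K.; Geyer, F. Lower bounds for unbounded operators and semigroups, arXiv:1612.07554.

\bibitem[CF]{CF} Colojoar\u{a}, I.; Foia\c{s}, C. {\sl Theory of generalized spectral operators}, Gordon and Breach, New York, 1968.

\bibitem[Do]{Do} Douglas, R.G. On extending commutative semigroups of isometries, {\sl Bull. London Math. Soc.} 1 (1969), 157--159.

\bibitem[HK]{HK} Haak, B.H.; Kunstmann, P.C. $H^\infty$-functional calculus for generators of semigroups that admit lower bounds, arXiv:2604.24296.

\bibitem[HL]{HL} Hinton, D.B.; Lewis, R.T. Spectral analysis of second order difference equations, {\sl J. Math. Anal. Appl.} 63 (1978), 421--438.

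\bibitem[JJS]{JJS} Jab{\l}o\'nski, Z.J.; Jung, I.B.; Stochel, J. Weighted shifts on directed trees, {\sl Mem. Amer. Math. Soc.} 216 (2012), no.~1017.

\end{thebibliography}
\end{document}
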